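\documentclass[letterpaper,12pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\newcommand{\R}{\mathbb{R}}
\newcommand{\veps}{\varepsilon}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\dist}{\operatorname{dist}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}

\begin{document}

\title{An Elementary Proof of Model Reduction \\ Near Hybrid Periodic Orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the reduction theorem of Burden, Revzen, and Sastry: near an exponentially stable periodic orbit of a hybrid system, executions approach a subsystem of constant dimension faster than any exponential.
The proof uses only calculus and linear algebra.
It replaces $C^1$ linearization with one observation: after the nonlinear part of the Poincar\'e map is cut off, the successive images of the subspace belonging to the nonzero multipliers stop changing outside ever smaller balls.
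The resulting subsystem is $C^\infty$ and invariant under the original reset map, whereas the earlier construction gave a $C^1$ subsystem with a modified reset.
The finite--time version of the theorem follows in a few lines from the same setup.
\end{abstract}

\section{Introduction}

Running, hopping, and other motions with repeated impacts are commonly modeled as periodic orbits of hybrid dynamical systems~\cite{Holmes}.
An impact can erase part of the state, so the Poincar\'e map of such an orbit may be singular~\cite{WendelAmes}.
Burden, Revzen, and Sastry~\cite{BRS} turned this loss of rank into a principle of model reduction.
If the orbit is exponentially stable and has $r$ nonzero multipliers, then nearby executions approach an $(r+1)$--dimensional submanifold superexponentially~\cite[Theorem~2]{BRS}.
If a suitable iterate of the Poincar\'e map has constant rank, they reach such a submanifold in finite time, whether or not the orbit is stable~\cite[Theorem~1]{BRS},~\cite{BRS11}.

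The difficulty lies in the superexponential statement.
Its proof in~\cite{BRS} quotes the induction step of Hartman's $C^1$ linearization theorem~\cite{Hartman}, extended to noninvertible maps~\cite{Abbaci}, and applies it repeatedly across the nonzero spectrum.
The coordinate subspace obtained in that way need not be invariant, and Section~\ref{sec:ex} shows that a further argument is then required.
One could instead quote the pseudo--unstable manifold theorem~\cite{HPS}; see~\cite{Llave,BuzaHaller} for related results on spectral subspaces.
This transfers the work to a fixed--point problem in a function space and to the smoothness of its solution.

We construct the invariant manifold directly.
Because the fixed point attracts, the iterated graphs are \emph{equal} from some index onward on every compact set that omits it.
There is thus no convergence to estimate, and smoothness has to be checked at only one point.
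A single linear recursion settles that question for derivatives of every order.

Several ingredients are borrowed.
Iteration of graphs goes back to Hadamard~\cite{Hadamard}, and cutoffs are standard in this setting~\cite{HPS}.
Propagating a manifold inward from a fundamental domain is also classical; the closest work we know is Homburg's elementary construction of $C^1$ invariant manifolds at attracting fixed points of diffeomorphisms~\cite{Homburg}.
Our Lemma~\ref{lem:limit} is a pointwise relative of the fiber contraction principle~\cite{HirschPugh}.
Sweeping a submanifold around the orbit, measuring distance in flow coordinates, and using the Rank Theorem in the finite--time case are ideas from~\cite{BRS,BRS11}.

Section~\ref{sec:hds} proves the finite--time statement (Theorem~\ref{thm:exact}) and the superexponential statement (Theorem~\ref{thm:approx}), numbered as in~\cite{BRS}.
Section~\ref{sec:ex} contains two examples, and the Appendix constructs the invariant manifold.

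\section{Preliminaries}

Smooth means $C^\infty$, submanifolds may have boundary, and vector spaces are finite--dimensional.
We use three facts from linear algebra.
\begin{itemize}
\item[(L1)] If $L$ has spectral radius less than $\lambda$, then $\|L\|\le\lambda$ for the norm $\|v\|=\sum_{i\ge0}\lambda^{-i}|L^iv|$.
\item[(L2)] Every endomorphism has a unique \emph{splitting} $L=A\oplus N$ on $X\oplus Y$ with $A$ invertible and $N$ nilpotent.
The dimension of $X$ is the number of nonzero eigenvalues, and $X$ contains every subspace that $L$ maps onto itself.
If $\rank L<m$, the Jordan blocks of $N$ have size at most $m$, so $X$ is the range of $L^m$.
\item[(L3)] The products $L_1L_2$ and $L_2L_1$ have the same nonzero eigenvalues, with multiplicity.
\end{itemize}
We also use the Rank Theorem~\cite[Theorem~7.13]{Lee}: a smooth map of constant rank $r$ near a point restricts, on some neighborhood of that point, to a submersion onto an $r$--dimensional embedded submanifold.

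\section{Hybrid Dynamical Systems}\label{sec:hds}

We introduce coordinates along a periodic orbit in Section~\ref{sec:orbit}.
In Section~\ref{sec:sub} we show that an invariant submanifold of the Poincar\'e map sweeps out a subsystem.
Sections~\ref{sec:exact} and~\ref{sec:approx} apply this to two choices of submanifold.

\subsection{Periodic Orbits and Poincar\'e Maps}\label{sec:orbit}

\begin{definition}[\cite{BRS}]
A \emph{hybrid dynamical system} $H=(D,F,G,R)$ consists of a finite disjoint union $D=\coprod_jD_j$ of smooth manifolds with boundary, a smooth vector field $F$ on $D$, an open \emph{guard} $G\subset\partial D$ along which $F$ points outward, and a smooth \emph{reset map} $R:G\to D$.
An \emph{execution} follows $F$ until it reaches an \emph{impact point} $v\in G$, and then continues from $R(v)$.
\end{definition}

Throughout, $\gamma$ is a periodic execution with \emph{isolated transitions}: one period contains finitely many resets, say $q$, at distinct times.
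If $q=0$, both theorems below hold with $M$ a neighborhood of $\gamma$, so let $q\ge1$.
The orbit then consists of disjoint compact arcs $\gamma_1,\dots,\gamma_q$, where $\gamma_j$ runs from $R(\xi_{j-1})$ to $\xi_j\in G$ and indices are taken modulo $q$.
As in~\cite{BRS}, we arrange that $\gamma$ visits each domain once per cycle, with $\gamma_j\subset D_j$, by keeping only disjoint neighborhoods of the arcs.
Put $m=\min_j\dim D_j$.

Extend $D_j$ and $F$ slightly past the boundary, and let $\phi$ be the flow.
The map $(t,v)\mapsto\phi(-t,v)$, $v\in G$, parametrizes $\gamma_j$ injectively when $v=\xi_j$, and its derivative is invertible there because $F$ is transverse to $G$.
It therefore gives coordinates $(t,v)$ on an open \emph{flow box} $O_j\subset D_j$ containing $\gamma_j$, with $t\ge0$ and with $v$ in a neighborhood $\Sigma_j\subset G$ of $\xi_j$.

\begin{assumption}\label{as:box}
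For sufficiently small flow boxes, the execution from $(t,v)\in O_j$ has its first impact at $v$, after time $t$.
\end{assumption}

This spells out the regularity used in~\cite{BRS} when a time--to--impact map is attached to each arc.
It is automatic if the arcs meet $\partial D$ only transversally.
Its role is to exclude grazing, where executions arbitrarily close to $\gamma$ may be reset to a remote region.
Without it, the proofs below apply to those executions that undergo the same transitions as $\gamma$.

For $v\in\Sigma_j$ near $\xi_j$, write the reset in the coordinates of $O_{j+1}$ as
\[
R(v)=(\sigma(v),\rho(v)).
\]
Thus $\sigma(v)>0$ is the duration of the next arc and $\rho(v)$ is the next impact point.
Both are smooth in $v$.

Let $P$ be the Poincar\'e map of any section $\Sigma$ for $\gamma$, with fixed point $\xi$.
Number the arcs so that $\Sigma_0=\Sigma_q$ is the first guard reached from $\Sigma$.
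Following executions gives smooth maps $\alpha$ from $\Sigma$ to $\Sigma_0$ and $\beta$ from $\Sigma_0$ to $\Sigma$, defined near $\xi$ and $\xi_0$, with
\begin{equation}\label{eq:factor}
P=\beta\circ\alpha,\qquad \rho^q|_{\Sigma_0}=\alpha\circ\beta.
\end{equation}
(If $\Sigma\subset G$, take $\alpha$ to be the identity and $\beta=P$.)
Let $T_\xi\Sigma=X\oplus Y$ be the splitting of $DP(\xi)$.
Since $P$ factors through every $\Sigma_j$, we have $\rank DP(\xi)<m$.
By (L2), $X$ is the range of $DP^m(\xi)$, so its dimension is
\[
r=\rank DP^m(\xi).
\]
Let $A_j\oplus N_j$ on $X_j\oplus Y_j$ be the splitting of $D\rho^q(\xi_j)$.
By (L3), this map has the same nonzero eigenvalues as $DP(\xi)$, and hence $\dim X_j=r$.
The orbit is \emph{exponentially stable} if these eigenvalues lie in the open unit disc.

\subsection{Invariant Subsystems}\label{sec:sub}

Call $M\subset\coprod_jO_j$ \emph{locally invariant} if an execution starting in $M$ stays in $M$ for as long as its impact points stay in a fixed neighborhood of $\{\xi_1,\dots,\xi_q\}$.

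\begin{lemma}\label{lem:sweep}
Let $S\subset\Sigma$ be a smooth embedded submanifold through $\xi$ with $T_\xi S=X$, and suppose $P$ maps a neighborhood of $\xi$ in $S$ into $S$.
Replace $S$ by any sufficiently small open neighborhood of $\xi$ in $S$.
Put $\alpha_j=\rho^j\circ\alpha$ and, for $1\le j\le q$,
\[
S_j=\alpha_j(S),\qquad
M_j=\{(t,\alpha_j(u)) : u\in S,\ 0\le t\le\sigma(\alpha_{j-1}(u))\}.
\]
Then $M=\coprod_jM_j$ is a smooth, locally invariant, $(r+1)$--dimensional embedded submanifold containing $\gamma$, and $T_{\xi_j}S_j=X_j$.
If $P(S)\subset S$, then $M$ is forward invariant.
\end{lemma}

\begin{proof}
By~\eqref{eq:factor}, $P^2=\beta\circ\rho^{q-j}\circ\alpha_j$.
As $DP^2(\xi)$ is injective on $X$, so is $D\alpha_j(\xi)$, and $\alpha_j$ embeds $S$ once $S$ is small.
Thus $M_j$ is the region under the graph of a positive smooth function on the embedded submanifold $S_j$, so it is embedded and has dimension $r+1$.

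By definition, $M_j$ is the union of the arcs from $R(\alpha_{j-1}(u))$ to $\alpha_j(u)$ for $u\in S$, and $u=\xi$ gives $\gamma_j$.
For $j<q$, each such arc is followed by an arc of $M_{j+1}$.
For $j=q$, it ends at $\alpha_q(u)=\alpha_0(P(u))$, so it is followed by an arc of $M_1$ whenever $P(u)\in S$.
This proves both invariance claims.

Finally, $\rho^q\circ\alpha_j=\alpha_j\circ P$ shows that $D\rho^q(\xi_j)$ maps the $r$--dimensional space $T_{\xi_j}S_j$ onto itself.
By (L2), this space is $X_j$.
\end{proof}

\subsection{Exact Reduction}\label{sec:exact}

Under a constant--rank hypothesis, the range of $P^m$ serves as $S$.

\begin{theorem}[Exact Reduction]\label{thm:exact}
Suppose $\rank DP^m=r$ on a neighborhood of $\xi$.
Then there are a smooth, locally invariant, $(r+1)$--dimensional embedded submanifold $M\subset D$ and an open set $W\subset D$, both containing $\gamma$, such that every execution starting in $W$ enters $M$ in finite time.
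\end{theorem}

\begin{proof}
By the Rank Theorem, $P^m$ is a submersion from a neighborhood of $\xi$ onto an embedded submanifold $S$ with $T_\xi S=X$.
For $u$ near $\xi$, the points $P^m(u)$ fill a neighborhood of $\xi$ in $S$, and $P(P^m(u))=P^m(P(u))\in S$.
Lemma~\ref{lem:sweep} now provides $M$.
Let $W$ consist of the points $(t,v)\in O_j$, $1\le j\le q$, with $v$ in a small neighborhood of $\xi_j$.
By continuity, an execution from $W$ meets $\Sigma$ at a point $u$ with $P^m(u)\in S$.
The arc following its impact at $\alpha(P^m(u))$ lies in $M_1$.
\end{proof}

\subsection{Approximate Reduction}\label{sec:approx}

We now drop the rank hypothesis and assume stability.
Following~\cite{BRS}, we measure distance in $O_j$ by a \emph{flow--box metric}, meaning a norm in the coordinates $(t,v)$ for some smooth chart of $\Sigma_j$.
For $x\in O_j$, we write $\dist(x,M)$ for the distance from $x$ to $M_j$.

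\begin{theorem}[Approximate Reduction]\label{thm:approx}
Suppose $\gamma$ is exponentially stable, and let $r=\rank DP^m(\xi)$.
Then $\gamma$ lies in a smooth, forward invariant, $(r+1)$--dimensional embedded submanifold $M\subset D$ with the following property.
For every $\veps>0$ there are a flow--box metric and a forward invariant open set $W^\veps\supset\gamma$ such that
\begin{equation}\label{eq:main}
\dist(x',M)\le\veps\,\dist(x,M)
\end{equation}
whenever $x\in W^\veps\cap D_j$ and $x'$ lies on the next arc in $D_j$ of the execution from $x$.
\end{theorem}

\begin{proof}
In step (i) we choose $M$ and the charts, independently of $\veps$.
In step (ii) we compare an execution with a neighboring one inside $M$.
In step (iii) we choose $W^\veps$.

(i) Lemma~\ref{lem:graph} of the Appendix, applied in a chart at $\xi$, gives a smooth submanifold tangent to $X$ in which $\xi$ has arbitrarily small neighborhoods $S$ with $P(S)\subset S$.
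Lemma~\ref{lem:sweep} gives a forward invariant $M$.
Choose coordinates $v=(z,\zeta)\in X_j\oplus Y_j$ on $\Sigma_j$, centered at $\xi_j$ and with identity derivative there.
Near the origin, $S_j$ is the graph of a smooth function of $z$ whose derivative vanishes at $0$; subtract this function from $\zeta$.
After shrinking $\Sigma_j$ and then $S$, the set $S_j$ is an open subset of $\{\zeta=0\}$.

(ii) Fix $\veps>0$ and $j$.
An execution with impact point $v\in\Sigma_j$ next enters $O_j$ at
\[
\Phi(v)=R(\rho^{q-1}(v))=(T(v),\rho^q(v)),\qquad T=\sigma\circ\rho^{q-1}.
\]
In the coordinates $(t,z,\zeta)$ we have $D_\zeta\Phi(0)=(D_\zeta T(0),0,N_j)$.
By (L1), choose a norm on $Y_j$ with $\|N_j\|\le\veps/4$.
Then choose $\kappa>0$ with $\kappa\|D_\zeta T(0)\|\le\veps/4$, and let $d$ be the metric given by the norm $\kappa|t|+|z|+\|\zeta\|$.
Now $\|D_\zeta\Phi(0)\|\le\veps/2$.
Hence there is a product $U_j$ of small balls about $0$ on which $\|D_\zeta\Phi\|\le\veps$ and for which $U_j\cap\{\zeta=0\}\subset S_j$.

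Let $x=(t,v)$ with $v=(z,\zeta)\in U_j$, and put $\bar v=(z,0)\in S_j$.
The mean value inequality and the inclusion $M_j\subset\{\zeta=0\}$ give
\[
d(\Phi(v),\Phi(\bar v))\le\veps\|\zeta\|\le\veps\,\dist(x,M).
\]
Any point of the arc from $\Phi(v)$ has the form $x'=(sT(v),\rho^q(v))$ with $0\le s\le1$.
The point $(sT(\bar v),\rho^q(\bar v))$ belongs to $M$ by invariance, and its distance from $x'$ is at most $d(\Phi(v),\Phi(\bar v))$.
This proves~\eqref{eq:main} when $v\in U_j$.

(iii) By stability and (L1), $\rho^q$ maps some open neighborhood $V_j\subset U_j$ of $\xi_j$ into itself.
Let $W^\veps$ consist of the points $(t,v)\in\coprod_jO_j$ for which $v,\rho(v),\dots,\rho^{q-1}(v)$ all lie in $\coprod_jV_j$.
This set is open and forward invariant, it contains $\gamma$, and step (ii) applies at each of its points.
\end{proof}

\begin{remark}
The norm depends on $\veps$, as it does in~\cite{BRS}; this is unavoidable when $N_j\ne0$.
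The charts do not depend on $\veps$.
By equivalence of norms, the Euclidean distance to $M$ in these charts is therefore at most $C_\veps\veps^k$ times its initial value after $k$ cycles.
\end{remark}

\section{Examples}\label{sec:ex}

Any smooth map $P:\R^2\to\R^2$ fixing the origin is a Poincar\'e map of a hybrid system: flow at unit speed along the first factor of $[0,1]\times\R^2$, and reset $(1,v)$ to $(0,P(v))$.

\subsection{Linearizing the Nonzero Multipliers Does Not Suffice}

The proof of~\cite[Theorem~2]{BRS} chooses coordinates in which $P(z,\zeta)=(Az,Q(z,\zeta))$ with $D_\zeta Q(0,0)$ nilpotent, and builds $M$ from $\{\zeta=0\}$.
The map $P(z,\zeta)=(z/2,z^2)$ already has this form.
After $k\ge1$ steps, the distance to $\{\zeta=0\}$ is $4^{1-k}z^2$, which decays only exponentially.
The correct choice is the invariant parabola $\zeta=4z^2$.
In general, \eqref{eq:main} forces invariance near $\gamma$, so an invariant manifold has to be produced at some stage of the proof.

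\subsection{The Subsystem Is Not Unique}

For $P(z,\zeta)=(z/2,\zeta^2)$, no iterate has constant rank near the origin, so only Theorem~\ref{thm:approx} applies.
For every $c>0$, the curve $\zeta=e^{-c/|z|}$, completed by the origin, is smooth, invariant, and tangent to $X$.
Any of these curves can serve as $S$.
In the Appendix, the cutoff is what selects one invariant graph.

\section{Discussion}

Both reduction theorems come down to finding an invariant submanifold of the Poincar\'e map tangent to $X$.
Given that submanifold, superexponential contraction is one application of the mean value inequality.
The argument needs no linearizing conjugacy, no induction over the spectrum, and no fixed point in a function space.

The subsystem in Theorem~\ref{thm:approx} is $C^\infty$, and its executions are executions of the original system, so the projection that~\cite{BRS} composes with the reset map can be omitted.
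The third theorem of~\cite{BRS}, which glues the pieces of a subsystem into one smooth flow, is independent of the reduction theorems and is neither used nor reproved here.

\appendices
\section{Smooth Dynamical Systems}

This appendix constructs the invariant graph used in Theorem~\ref{thm:approx}.
We first treat the recursion that its derivatives will satisfy.

\subsection{Limits at an Attracting Fixed Point}

\begin{lemma}\label{lem:limit}
Let $X\ne\{0\}$ and $E$ be normed spaces, and let $g:X\to X$ be a bijection with $\mu|z|\le|g(z)|\le\theta|z|$, where $0<\mu\le\theta<1$.
Suppose $w:X\setminus\{0\}\to E$ is continuous and
\begin{equation}\label{eq:rec}
w(g(z))=B(z)w(z)+b(z).
\end{equation}
If, as $z\to0$, the linear maps $B(z)$ tend to a nilpotent map $B_0$ and $b(z)\to b_0$, then $w(z)\to(I-B_0)^{-1}b_0$.
\end{lemma}

\begin{proof}
Subtracting $(I-B_0)^{-1}b_0$ from $w$ reduces to the case $b_0=0$.
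By (L1) we may assume $\|B_0\|\le1/4$.
Given $\veps>0$, choose $s>0$ so that $\|B(z)\|\le1/2$ and $|b(z)|\le\veps$ for $0<|z|\le s$.
Let $C$ bound $|w|$ on the compact shell $\mu s\le|z|\le s$.

For $0<|z|\le s$, the norms $|g^{-i}(z)|$ increase to infinity; let $n$ be the last index with $|g^{-n}(z)|\le s$.
Then $g^{-n}(z)$ lies in the shell, and $n$ applications of~\eqref{eq:rec} give $|w(z)|\le2^{-n}C+2\veps$.
Since $|z|\ge\mu^{n+1}s$, we have $n\to\infty$ as $z\to0$.
Hence $\limsup_{z\to0}|w(z)|\le2\veps$.
\end{proof}

\subsection{The Invariant Graph}

\begin{lemma}\label{lem:graph}
Let $P$ be a smooth map from a neighborhood of $0$ in $X\oplus Y$ to $X\oplus Y$, with $P(0)=0$ and $DP(0)=L=A\oplus N$.
Suppose $A$ is invertible with spectral radius less than $1$, and $N$ is nilpotent.
Then there is a smooth $h:X\to Y$ with $h(0)=0$ and $Dh(0)=0$ such that, for a suitable norm and all small $s>0$, $P$ maps $\{(z,h(z)):|z|<s\}$ into itself.
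\end{lemma}

\begin{proof}
We may assume $X\ne\{0\}$.
In step (i) we make $P$ linear outside a ball.
In step (ii) we show that the images of $X$ are graphs that stabilize away from the origin.
In step (iii) we check smoothness at the origin.

(i) By (L1), choose a norm on $X$ with $\|A\|<1$.
Fix $\eta>0$ with
\[
3\eta\le\|A^{-1}\|^{-1},\qquad \theta=\|A\|+\eta<1.
\]
Choose a norm on $Y$ with $\|N\|\le\eta$, and give $X\oplus Y$ the maximum norm.
Let $\chi$ be a smooth function supported in the unit ball and equal to $1$ near $0$, and put $f(x)=\chi(x/\delta)(P(x)-Lx)$.
Then $\sup\|Df\|=O(\delta)$, so we may fix $\delta$ with $\|Df\|\le\eta$ everywhere.
Replace $P$ by $L+f$, which changes nothing near $0$.
Now $P=(P_X,P_Y)$ is defined everywhere, satisfies $|P(x)|\le\theta|x|$, and equals $L$ outside the ball $K=\{|x|\le\delta\}$.

(ii) Let $u:X\to Y$ be $1$--Lipschitz with $u(0)=0$.
The map $g_u(z)=P_X(z,u(z))$ differs from $A$ by an $\eta$--Lipschitz map, so
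\begin{equation}\label{eq:g}
2\eta|z-z'|\le|g_u(z)-g_u(z')|\le\theta|z-z'|.
\end{equation}
It is also onto $X$, because $z\mapsto z+A^{-1}(y-g_u(z))$ is a contraction of $X$ for each $y\in X$.
The map $z\mapsto P_Y(z,u(z))$ is $2\eta$--Lipschitz.
Hence $P$ carries the graph of $u$ onto the graph of another $1$--Lipschitz function vanishing at $0$.
By the Inverse Function Theorem, the new function is smooth if $u$ is.
Starting from $u=0$, we conclude that each $\Gamma_k=P^k(X)$ is the graph of a smooth $1$--Lipschitz function $h_k$ with $h_k(0)=0$.

The sets $\Gamma_0=L(X)$ and $\Gamma_1=P(X)$ agree outside $K$, since $L$ and $P$ agree outside $K$ and both map $K$ into itself.
Applying $P^k$, we see that $\Gamma_k$ and $\Gamma_{k+1}$ agree outside $P^k(K)\subset\theta^kK$.
That is,
\[
h_{k+1}(z)=h_k(z)\qquad\text{whenever }|z|>\theta^k\delta.
\]
Let $h(z)$ be the eventual value of $h_k(z)$.
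Then $h(0)=0$ and $h$ is $1$--Lipschitz.
It is smooth on $X\setminus\{0\}$, where it locally equals some $h_k$.
Its graph consists of the points lying in all but finitely many $\Gamma_k$, so $P$ maps this graph into itself.
With $g=g_h$, this says
\begin{equation}\label{eq:inv}
h(g(z))=P_Y(z,h(z)),\qquad g(z)=P_X(z,h(z)).
\end{equation}

(iii) By step (ii), $g$ satisfies the hypothesis of Lemma~\ref{lem:limit} with $\mu=2\eta$.
Since $\|Dh\|\le1$ and $Df(0)=0$, we also have $Dg(z)\to A$ as $z\to0$.
We show by induction that $h$ is $C^k$ on $X$.
It suffices to show that $D^kh(z)$ has a limit as $z\to0$: the mean value inequality on segments from $0$ then identifies that limit as the derivative of $D^{k-1}h$ at $0$.
Below, $z\ne0$, the variable in $Y$ is $\zeta$, and derivatives of $P$ are evaluated at $(z,h(z))$.

Differentiating~\eqref{eq:inv} once gives
\[
Dh(g(z))=\big(D_\zeta P_Y\,Dh(z)+D_zP_Y\big)\,Dg(z)^{-1}.
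\]
This is~\eqref{eq:rec} for $w=Dh$, with $B_0w=NwA^{-1}$ and $b_0=0$.
The map $B_0$ is nilpotent because $N$ is.
Thus $Dh(z)\to0$, so $h$ is $C^1$ and $Dh(0)=0$.

Now let $k\ge2$ and suppose $h$ is $C^{k-1}$.
Differentiating~\eqref{eq:inv} $k$ times and collecting the terms that contain $D^kh$ gives
\[
D^kh(g(z))[Dg(z)\,\cdot,\dots,Dg(z)\,\cdot]
=\big(D_\zeta P_Y-Dh(g(z))\,D_\zeta P_X\big)D^kh(z)+e(z).
\]
Here $e(z)$ is a polynomial in derivatives of $P$ and in derivatives of $h$ of order less than $k$ at $z$ and $g(z)$, so it has a limit at $0$.
Composing each argument with $Dg(z)^{-1}$ yields~\eqref{eq:rec} for $w=D^kh$, with
\[
B_0w=N\,w[A^{-1}\cdot,\dots,A^{-1}\cdot].
\]
This map is again nilpotent.
By Lemma~\ref{lem:limit}, $D^kh$ has a limit at $0$, which completes the induction.

Finally, $|(z,h(z))|=|z|$ and $|g(z)|\le\theta|z|$.
For small $s$, the graph over $\{|z|<s\}$ therefore lies where $P$ was not altered, and is mapped into itself.
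\end{proof}

\begin{thebibliography}{13}

\bibitem{Holmes}
P.~Holmes, R.~J. Full, D.~Koditschek, and J.~Guckenheimer, ``The dynamics of legged locomotion: Models, analyses, and challenges,'' \emph{SIAM Review}, vol.~48, pp.~207--304, 2006.

\bibitem{WendelAmes}
E.~Wendel and A.~D. Ames, ``Rank deficiency and superstability of hybrid systems,'' \emph{Nonlinear Analysis: Hybrid Systems}, vol.~6, pp.~787--805, 2012.

\bibitem{BRS}
S.~A. Burden, S.~Revzen, and S.~S. Sastry, ``Model reduction near periodic orbits of hybrid dynamical systems,'' \emph{IEEE Trans. Automatic Control}, vol.~60, no.~10, pp.~2626--2639, 2015. Numbering and comments refer to arXiv:1308.4158.

\bibitem{BRS11}
S.~Burden, S.~Revzen, and S.~S. Sastry, ``Dimension reduction near periodic orbits of hybrid systems,'' in \emph{Proc. IEEE Conf. Decision and Control}, 2011; arXiv:1109.1780.

\bibitem{Hartman}
P.~Hartman, ``On local homeomorphisms of Euclidean spaces,'' \emph{Bol. Soc. Mat. Mexicana}, vol.~5, pp.~220--241, 1960.

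\bibitem{Abbaci}
B.~Abbaci, ``On a theorem of Philip Hartman,'' \emph{C. R. Math. Acad. Sci. Paris}, vol.~339, pp.~781--786, 2004.

\bibitem{HPS}
M.~W. Hirsch, C.~C. Pugh, and M.~Shub, \emph{Invariant Manifolds}, Lecture Notes in Mathematics, vol.~583. Springer, 1977.

\bibitem{Llave}
R.~de~la Llave, ``Invariant manifolds associated to nonresonant spectral subspaces,'' \emph{J. Statist. Phys.}, vol.~87, pp.~211--249, 1997.

\bibitem{BuzaHaller}
G.~Buza and G.~Haller, ``Spectral submanifold reduction for PDEs describing nonlinear continuum vibrations,'' arXiv:2607.10675, 2026.

\bibitem{Hadamard}
J.~Hadamard, ``Sur l'it\'eration et les solutions asymptotiques des \'equations diff\'erentielles,'' \emph{Bull. Soc. Math. France}, vol.~29, pp.~224--228, 1901.

\bibitem{Homburg}
A.~J. Homburg, ``Invariant manifolds near hyperbolic fixed points,'' \emph{J. Difference Equ. Appl.}, vol.~12, pp.~1057--1068, 2006.

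\bibitem{HirschPugh}
M.~W. Hirsch and C.~C. Pugh, ``Stable manifolds and hyperbolic sets,'' in \emph{Global Analysis}, Proc. Sympos. Pure Math., vol.~14. Amer. Math. Soc., 1970, pp.~133--163.

\bibitem{Lee}
J.~M. Lee, \emph{Introduction to Smooth Manifolds}, 1st~ed. Springer, 2002.

\end{thebibliography}

\end{document}
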